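\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\wh}{\widehat}
\newcommand{\hp}{\widehat{\pi}_1}
\newcommand{\head}[1]{\par\vspace{3mm}\noindent{\bf #1}}
\newcommand{\done}{~//\par\vspace{3mm}}

\begin{document}
\title{\Large\bf Oriented Quantum Algebras and Complete Invariants of Tangles and Virtual Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{\centering Abstract}

{\em We prove that the matrix models of oriented quantum algebras classify oriented tangles up to regular isotopy, and that they classify oriented virtual knots. The same method shows that finite biquandles determine a virtual knot up to reversed mirror image.}

\section{Introduction}

A balanced oriented quantum algebra $({\cal A},\rho,\tau)$ consists of an algebra ${\cal A}$, an invertible element $\rho\in{\cal A}\otimes{\cal A}$ and an automorphism $\tau$ of ${\cal A}$, such that
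$$\rho_{12}\rho_{13}\rho_{23}=\rho_{23}\rho_{13}\rho_{12},\qquad (\tau\otimes\tau)\rho=\rho,$$
and such that $(1\otimes\tau)\rho$ and $(\tau\otimes1)\rho^{-1}$ are mutually inverse in ${\cal A}\otimes{\cal A}^{op}$. Kauffman and Radford \cite[Section 4]{KR} prove that a matrix representation in which $\tau$ becomes conjugation by a matrix $M$ gives a regular isotopy invariant $Z$ of oriented links and tangles, called a {\em matrix model}. Crossings are assigned $\rho^{\pm1}$ composed with the flip, and cups and caps are assigned $M^{\pm1}$. On the strength of such invariants, they conjecture that some knots can be told from their reverses.

We prove that matrix models, taken together, lose no information. It is enough to use the {\em group models} of Section 2. These are built from a finite group with an exact factorization $G=AB$, a graded $G$-module $V$, and an automorphism $M$ of $V$.

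\head{Theorem 1.} {\em
\begin{enumerate}
\item[(a)] Two oriented tangle diagrams with the same inputs and outputs are regularly isotopic if and only if they have the same value in every group model with $B=1$.
\item[(b)] Two oriented virtual knots are equivalent if and only if their diagrams of writhe zero have the same value in every group model with $M=1$.
\item[(c)] In either setting, every nonzero complex linear combination of equivalence classes has a nonzero value in one of these models.
\end{enumerate}}

The tangles may have any number of arcs and closed components. Thus matrix models are jointly faithful on the whole linearized tangle category.

For a virtual knot $K$, let $K^{\dagger}$ be obtained by reflecting a diagram in a line of the plane, keeping overstrands over, and reversing the orientation.

\head{Theorem 2.} {\em For oriented virtual knots $K$ and $K'$ the following are equivalent: (i) they have the same number of colorings by every finite biquandle; (ii) their fundamental biquandles are isomorphic; (iii) $K'$ is equivalent to $K$ or $K^{\dagger}$.}
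\vspace{3mm}

This proves, for virtual knots, the completeness conjecture of Fenn, Jordan-Santana and Kauffman \cite{FJK}, recorded as open in \cite{BNS}.

The closest earlier work concerns classical knots. Eisermann \cite{Eis} showed that his coloring polynomials are Yang--Baxter invariants and can detect reversal. Biswas and Singh \cite{BS} recently proved that these polynomials classify oriented knots in $S^3$, using Xu's profinite rigidity theorem \cite{Xu2}. For links, Darn\'e \cite{Dar} showed that the numbers of colorings by finite quandles are equivalent to a profinite peripheral system. We know of no earlier completeness theorem of this kind for all links, for tangles, or for virtual knots.

The virtual case needs a new argument. Ordinary group colorings of a virtual knot see only a quotient of the group of its exterior, and this quotient can be infinite cyclic for a nontrivial knot. Factorized groups instead determine a larger profinite group $P$. We construct enough factorizations to embed the completed group of the exterior in $P$, and then locate it inside $P$ by Poincar\'e duality.

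\head{Remark.} The deepest result we quote is Xu's theorem, at present a preprint; it is stated in Section 4. We use a theorem of \cite{BS} only for the classical case of Theorem 2. We make no claim about virtual links with several components.

\head{Remark.} A hat denotes profinite completion, and maps of profinite groups are continuous. We often use two facts about $\wh\Z$: if $nu\in\Z$ for a nonzero integer $n$ then $u\in\Z$, and the only integers that are units are $\pm1$.
\vspace{3mm}

Section 2 constructs the group models, and Section 3 extracts a profinite group from their values. Section 4 turns profinite isomorphisms into homeomorphisms. Section 5 treats links and tangles, Section 6 treats virtual knots, and Section 7 treats biquandles.

\section{Matrix Models from Factorized Groups}

A {\em factorized group} is a finite group $G$ with subgroups $A$, $B$ such that each element equals $ab$ for exactly one pair $(a,b)\in A\times B$. A {\em morphism} is a homomorphism that respects both factors. A {\em Yetter--Drinfeld module} is a finite dimensional complex right $G$-module $V=\bigoplus_{g\in G}V_g$ with $V_gh=V_{h^{-1}gh}$. Its character is
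$$\chi_V(g,h)={\rm trace}(h\,|\,V_g),\qquad gh=hg.$$
Inducing from centralizers shows that these characters span the conjugation invariant functions on commuting pairs.

The braidings below are of a known type: see \cite{FY} for $B=1$ and \cite{WX,BGM,LYZ} for factorizations. We derive them from covering spaces, because we need to know what they count.

Let $D$ be an oriented diagram on a connected oriented surface $\Sigma$, either closed or a rectangle. It describes strings in $\Sigma\times[0,1]$, framed by their left push-offs. Let $E$ be their exterior, and put $S_i=\Sigma\times\{i\}$. An {\em admissible covering} is a principal left $G$-covering of $E$, not necessarily connected, with a principal $A$-subcovering over $S_0$ and a principal $B$-subcovering over $S_1$.

Two cosets $Ag$ and $Bh$ meet in exactly one element. So every vertical segment from $S_0$ to $S_1$ in $E$ has exactly one {\em preferred lift} joining the two subcoverings. A path from one such segment to another has {\em label} $g$ if its lift starting on the preferred lift ends on $g$ times the preferred lift. Labels multiply along paths.

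Cut $D$ into edges at its crossings. Each edge has a label $a\in A$ for the path passing under it from left to right, and a label $b\in B$ for the path passing over it. This pair is equivalent to the label $g=ba^{-1}$ of its meridian. At a crossing with both strands pointing up, number the lower edges $1,2$ and the upper edges $3,4$ from left to right. If the crossing is positive, then
\begin{equation}\label{cross}
a_1a_2=a_3a_4,\qquad b_1b_2=b_3b_4,\qquad a_1b_2=b_3a_4 .
\end{equation}
If it is negative, the last relation is $b_1a_2=a_3b_4$. The relations come from horizontal squares below, above and between the strands, and by van Kampen's theorem there are no others near the crossing. Over a complementary region of $D$ there is just one admissible covering. The preferred lifts leave no automorphisms, so local coverings glue uniquely. Hence isomorphism classes of admissible coverings correspond bijectively to edge labelings satisfying the crossing relations.

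Given such a labeling, assign to each string the projection of $V$ onto $V_g$, where $g$ is the meridian label of its first edge, followed by the action of the label of its push-off. For a closed string take the trace. Let $Z(D)$ be the sum over all labelings of the tensor product of these operators. In (\ref{cross}) the lower labels determine the upper ones. So $Z(D)$ is the state sum with identity cups and caps and with positive crossing matrix
$$R(v\otimes w)=wa_1^{-1}\otimes vb_3,\qquad v\in V_{g_1},\ w\in V_{g_2}.$$
Let $\rho$ be $R$ followed by the flip.

\head{Proposition 3.} {\em Let $M$ be an automorphism of the Yetter--Drinfeld module $V$, and let $\tau(x)=MxM^{-1}$. Then $({\rm End}\,V,\rho,\tau)$ is a balanced oriented quantum algebra. Its matrix model is $Z$, with $M^{2r}$ inserted on each string of clockwise rotation number $r$.}

\head{Proof.} The description by coverings shows that $Z$ is invariant under isotopy of framed strings relative to the boundary. The third Reidemeister move gives the Yang--Baxter equation, and the parallel second move gives invertibility. The antiparallel second moves say that $\rho$ and $\rho^{-1}$ are also inverse in ${\rm End}\,V\otimes({\rm End}\,V)^{op}$; see \cite[Section 3]{KR}. Both $\rho$ and $\rho^{-1}$ are sums of tensors whose factors are products of degree projections and group elements. These commute with $M$, so the axioms hold for $\tau$. Finally, each clockwise cup or cap contributes $M$, each counterclockwise one contributes $M^{-1}$, and these factors slide along the strings.\done

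These are the {\em group models}. Suppose that $\Sigma$ is closed and $M=1$; for a classical link take $\Sigma=S^2$. Use a vertical segment as base point and write
$$\pi=\pi_1E,\qquad \alpha=\pi_1S_0,\qquad\beta=\pi_1S_1 .$$
Projection to $\Sigma$ shows that $\alpha$ and $\beta$ are retracts of $\pi$. Call $\phi:\pi\to G$ {\em admissible} if $\phi(\alpha)\subset A$ and $\phi(\beta)\subset B$. These homomorphisms classify admissible coverings. If $m_i,l_i$ are the meridian and push-off of the $i$-th component, then
\begin{equation}\label{count}
Z(D)=\sum_{\phi\ {\rm admissible}}\ \prod_i\chi_V(\phi(m_i),\phi(l_i)).
\end{equation}

With $M=1$, the state sum depends only on the crossings and on how the edges join them. So it is defined for virtual diagrams \cite{Kau}, and (\ref{count}) computes it on any surface carrying the diagram. Virtual knots are knots in thickened surfaces up to stabilization \cite{CKS}. Hence $Z$, evaluated on diagrams of writhe zero, is an invariant of virtual knots.

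We may also {\em color} different strings with different pairs $(V,M)$ over the same $G$. The value for a direct sum is the sum of the values of all colorings by the summands. Values are multiplicative for the product $(G\times G',V\otimes V',M\otimes M')$. We combine this with {\em Dedekind's lemma}: distinct nonzero multiplicative functions from a semigroup to $\C$ are linearly independent.

\section{Counting Homomorphisms}

Let $L$ be an ordered link in a thickened closed surface. In this section we work either with all factorized groups or, for classical links, only with those having $B=1$.

A {\em factorized subgroup} is a subgroup containing both factors of each of its elements. Intersections of such subgroups are again such, as are their images and preimages under morphisms. Call an admissible $\phi$ {\em generating} if its image lies in no proper factorized subgroup.

Form the product of the finitely many admissible maps from $\pi$ to factorized groups of order at most $k$. Let $P_k$ be the factorized subgroup generated by its image, and put
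$$P=\varprojlim P_k=P_AP_B ,$$
where $P_A$ and $P_B$ are the limits of the factors. Every admissible map $\pi\to G$ extends uniquely to a morphism $P\to G$. In the classical setting with $B=1$ we have $P=\wh\pi$.

The next argument is standard for groups; see \cite{DFPR} and, with markings, \cite{BS}. Primes refer to a second link.

\head{Lemma 4.} {\em If $L$ and $L'$ have the same colored values for $M=1$, there is an isomorphism $P'\to P$ that respects the factors and takes each pair $(m_i',l_i')$ to a conjugate of $(m_i,l_i)$.}

\head{Proof.} A {\em marking} of $G$ is a list of conjugation invariant sets $C_i$ of commuting pairs. Since characters span, the colored form of (\ref{count}) shows that $L$ and $L'$ have equally many admissible maps with $(\phi(m_i),\phi(l_i))\in C_i$ for all $i$. Sort these maps by the factorized subgroup they generate. Markings restrict to subgroups, so by induction on $|G|$ the numbers of generating maps also agree.

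Mark $P_k$ by the conjugacy classes of the pairs $(m_i,l_i)$. We obtain a generating marked map $\pi'\to P_k$. Each of its coordinates extends to $P_k'$, so it extends to a surjective morphism $P_k'\to P_k$. By symmetry this is an isomorphism.

The kernel of $P_{k+1}\to P_k$ is the intersection of the kernels of all morphisms to factorized groups of order at most $k$. So the marked isomorphisms $P'_k\to P_k$ form an inverse system of nonempty finite sets. Take an element of its limit. The conjugating elements exist by compactness.\done

\section{From Profinite Isomorphisms to Homeomorphisms}

In this section $N$ and $N'$ are compact connected oriented irreducible $3$-manifolds with nonabelian groups and nonempty boundaries consisting of incompressible tori. We assume that their JSJ graphs are trees and that their Seifert pieces embed in $S^3$. We quote three results.

\begin{enumerate}
\item[(R1)] Let $X,X'$ be orientable cusped hyperbolic $3$-manifolds of finite volume. Every isomorphism $\hp X\to\hp X'$ is induced, up to an inner automorphism, by exactly one isometry. This is Xu's theorem \cite[Proposition 16.3]{Xu2}, together with his equality ${\rm Out}\,\wh\Gamma\cong{\rm Out}\,\Gamma$ and Mostow--Prasad rigidity.

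\item[(R2)] An isomorphism $\Phi:\hp N\to\hp N'$ induces a $\Phi$-equivariant isomorphism of the profinite JSJ trees, preserving the hyperbolic or Seifert type of vertices. The stabilizers are the conjugates of the completed groups of the pieces and tori. See \cite[Section 4]{WZ2}, and \cite[Section 5]{Wil} or \cite[Section 5]{Xu1} for toral boundary.

\item[(R3)] In a hyperbolic piece the completed cusp groups form a malnormal family: $\hp T_1\cap g(\hp T_2)g^{-1}=1$ unless $T_1=T_2$ and $g\in\hp T_1$ \cite[Section 4]{WZ1}.
\end{enumerate}

By (R2), $\Phi$ matches the pieces $X\mapsto X'$ and the JSJ tori $T\mapsto T'$. It gives isomorphisms $\Phi_X$ and $\Phi_T$ of their completed groups, and for $T\subset\partial X$ the restriction of $\Phi_X$ is $\Phi_T$ up to conjugation in $\hp X'$.

Orient each torus as part of the boundary of an adjacent piece. Then $\Phi_T$ has a determinant in $\wh\Z^{\times}$, which does not depend on the side chosen. Call $\Phi_T$ {\em integral} if its matrix has entries in $\Z$.

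The following proposition extends the realization step of \cite{BS} from knot exteriors to the manifolds we need, along the same general plan. The treatment of Seifert pieces is a direct version of the analysis by Wilkes and Xu; see \cite{Xu1}.

\head{Proposition 5.} {\em Suppose there is also a bijection $T\mapsto T'$ of boundary tori such that, for each $T$, a conjugate of $\Phi$ restricts to an isomorphism $\Phi_T:\hp T\to\hp T'$.
\begin{enumerate}
\item[(a)] All the $\Phi_T$ have the same determinant $\delta$. If $N$ has a hyperbolic piece, then $\delta=\pm1$.
\item[(b)] Suppose that $\delta=1$, and that $\Phi_T$ is integral for each torus of $\partial N$ lying in a Seifert piece. Then there is an orientation preserving homeomorphism $N\to N'$ that takes each $T$ to $T'$ and induces $\Phi_T$. On each hyperbolic piece $X$ it is the isometry inducing $\Phi_X$.
\end{enumerate}}

\head{Proof.} A Seifert piece $X$ contains no Klein bottle or nonseparating torus, so its base is planar. Let $h$ be the fiber, and on each boundary torus choose any $c_j$ such that $(c_j,h)$ is a positive basis. Then
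\begin{equation}\label{seif}
\pi_1X=\langle c_1,\dots,c_k,x_1,\dots,x_r,h\mid h\ {\rm central},\ x_i^{p_i}=h^{q_i},\ \textstyle\prod c_j\prod x_i=h^e\rangle ,
\end{equation}
with $k\ge1$, $p_i\geq 2$ and $k+r\ge3$. The Seifert invariants $p_i,q_i,e$ determine $X$ with its curves $c_j,h$.

The fiber has infinite order in $H_1X$. The quotient $O=\pi_1X/\langle h\rangle$ is a nontrivial free product of cyclic groups. So $\wh O$ has trivial center, and its nontrivial maximal finite subgroups are the conjugates of the $\langle x_i\rangle$ \cite{Rib}. Hence $h$ topologically generates the center of $\hp X$, and $\Phi_X(h)=h'^{\kappa_X}$ with $\kappa_X\in\wh\Z^\times$.

In any piece, the completed group of one boundary torus is not conjugate into that of another. For hyperbolic pieces this is (R3). For Seifert pieces, since $k+r\geq 3$, some map to a finite cyclic group kills $h$ and $c_j$ but not $c_i$. Therefore the group of a torus $T\subset\partial N$ fixes no edge at the vertex of its piece $X$, and so it fixes only that vertex. It follows that $T'\subset X'$ and that $\Phi_T$ is compatible with $\Phi_X$, just as for JSJ tori.

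(a) If $X$ is hyperbolic, (R3) shows that the isometry given by (R1) takes each $T\subset\partial X$ to $T'$ and induces $\Phi_T$. These maps are therefore integral, with a common determinant $\pm1$.

If $X$ is Seifert, write $\Phi_{T_j}(c_j)=w_jc_j'$ modulo $h'$. The element $\sum c_j$ is torsion in the abelianization of $\wh O$. The abelianization of $\wh{O'}$ modulo torsion is $\wh\Z^k/\wh\Z(1,\dots,1)$. So all $w_j$ equal one element $w$, and all determinants on $\partial X$ equal $w\kappa_X$. Since $N$ is connected, (a) follows.

(b) If a Seifert piece $X$ has a torus with $\Phi_T$ integral, then $\kappa_X=\pm1$. If Seifert pieces $X$ and $Y$ meet along $T$, their fibers have nonzero intersection number there, and $\delta=1$ gives
$$h_X\cdot h_Y=\kappa_X\kappa_Y\,(h_{X'}\cdot h_{Y'}).$$
So $\kappa_X\kappa_Y=\pm1$. Every Seifert piece is joined by a chain of Seifert pieces to $\partial N$ or to a hyperbolic piece. Hence every $\kappa_X$ is $\pm1$. On a torus between two Seifert pieces, $\Phi_T$ now takes two independent integral vectors to integral vectors. Thus every $\Phi_T$ lies in $SL_2(\Z)$.

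Fix a Seifert piece $X$. Orient $h'$ so that $\kappa_X=1$, and take $c_j'=\Phi_{T_j}(c_j)$ in the presentation (\ref{seif}) for $X'$. Comparing maximal finite subgroups, we can number the exceptional fibers so that $p_i=p_i'$ and $\Phi_X(x_i)$ is conjugate in $\wh{O'}$ to a power $x_i'^{n_i}$.

In the abelianization, $\sum x_i=-\sum c_j$ maps to $-\sum c_j'=\sum x_i'$. There the $x_i'$ generate $\bigoplus\Z/p_i$, so $n_i\equiv1\pmod{p_i}$. Thus $\Phi_X(x_i)$ is conjugate to $x_i'h'^{b_i}$ for some $b_i\in\wh\Z$. Taking $p_i$-th powers gives $q_i=q_i'+p_ib_i$, so $b_i\in\Z$. After the change of section that replaces $x_i'$ by $x_i'h'^{b_i}$, we have $q_i=q_i'$, and $\Phi_X(x_i)$ is conjugate to $x_i'$. Abelianizing the last relation of (\ref{seif}) then gives $e=e'$. So a homeomorphism $X\to X'$ induces all the $\Phi_{T_j}$.

The homeomorphisms of the pieces preserve orientation, since $\delta=1$, and they agree up to isotopy on common tori. We glue them across collars of the tori.\done

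\section{Links and Tangles}

\head{Proposition 6.} {\em Let $L,L'$ be ordered oriented framed links in $S^3$. If an isomorphism $\wh\pi\to\wh{\pi'}$ takes each $(m_i,l_i)$ to a conjugate of $(m_i',l_i')$, then $L$ and $L'$ are isotopic as such links.}

\head{Proof.} Abelianizing shows that the linking matrices, including the framings, agree. Killing meridians gives an isomorphism of the same kind for corresponding sublinks.

The group of a link with $s$ nonsplit pieces is a free product of $s$ infinite groups whose first $L^2$-Betti numbers vanish \cite{LL}. So its own first $L^2$-Betti number is $s-1$. By L\"uck's approximation theorem \cite{Lu}, this number is determined by the profinite completion. Hence nonsplit sublinks of $L$ and $L'$ correspond, and so do the maximal ones. We may therefore assume that both links are nonsplit.

If the groups are abelian, the links are unknots or Hopf links, and the linking matrix determines them. Otherwise Proposition 5(b) gives an orientation preserving homeomorphism of the exteriors matching all meridians and push-offs. It extends to $S^3$, where it is isotopic to the identity.\done

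To pass from links to tangles we use a theorem of Calegari, Freedman and Walker \cite[Theorem A]{CFW}. Let $F$ be a closed oriented surface, possibly disconnected. Consider the complex vector space whose basis is the set of compact oriented $3$-manifolds with boundary $F$, up to diffeomorphism relative to $F$. Gluing defines a sesquilinear pairing $\langle X,Y\rangle=X\cup_F(-Y)$, with values in the vector space whose basis is the set of closed oriented $3$-manifolds. The theorem says that $\langle v,v\rangle=0$ only when $v=0$.

\head{Proof of Theorem 1(a).} Invariance follows from Proposition 3 and \cite{KR}. Conversely, suppose that $D$ and $D'$ have the same values.

{\em Step 1: matching the strings.} The model with $G=1$, $V=\C^2$, $M=1$ determines the number of closed strings and which endpoints are joined. Number the arcs $1,\dots,s$ in the same way in both diagrams, and number the closed strings $s+1,\dots,n$.

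A {\em datum} consists of a group $G$, colors $(V_i,M_i)$ for $1\le i\le n$, and a basis index of $V_i$ at each end of the $i$-th arc. Let $z_D$ assign to a datum the corresponding entry of the colored value of $D$. This function is nonzero and multiplicative.

For the module $\bigoplus V_i^{\oplus d_i}$, the corresponding entry of $Z(D)$ is a polynomial in the $d_i$. Its coefficient of $d_{s+1}\cdots d_n$ is $\sum_\sigma z_{\sigma D}$, summed over all renumberings $\sigma$ of the closed strings. So this sum is the same for $D'$. By Dedekind's lemma we can renumber $D'$ so that $z_D=z_{D'}$. Taking $G=1$, $V_i=\C$ and arbitrary scalars $M_i$ shows that corresponding strings have equal rotation numbers.

{\em Step 2: framed isotopy.} Regard the tangles as lying in a ball in $S^3$. For $U\in\{D,D'\}$, let $\overline U$ be the reflection of $U$ into the complementary ball, with its strings reversed. The links $D\cup\overline U$ and $D'\cup\overline U$ have diagrams that agree outside the tangle box, so their colored values agree. By Lemma 4 and Proposition 6 they are isotopic as ordered oriented framed links.

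The numberings, orientations and framings identify the boundaries of the tangle exteriors $X_D$ and $X_{D'}$ with one surface $F$. The manifold $\langle X_D,X_U\rangle$ is obtained from the exterior of $D\cup\overline U$ by two operations. One fills each component formed from two arcs along its framing curve. One then glues the tori of corresponding closed strings according to their meridians and framings. So $\langle X_D,X_U\rangle=\langle X_{D'},X_U\rangle$ for both choices of $U$.

Thus $v=X_D-X_{D'}$ satisfies $\langle v,v\rangle=0$, and $X_D$ is diffeomorphic to $X_{D'}$ relative to $F$. Restoring the tubes gives a diffeomorphism of the ball that fixes its boundary and carries one framed tangle to the other. By Cerf's theorem it is isotopic to the identity relative to the boundary.

{\em Step 3: regular isotopy.} We follow Trace \cite{Tr}. Take a sequence of Reidemeister moves from $D$ to $D'$. When a curl should be deleted, keep it as a small curl. When one should be created, create a canceling pair by the Whitney trick and keep the spare. Small curls slide along the strings and past each other by regular isotopy. So $D$ is regularly isotopic to $D'$ with small curls added.

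Each curl contributes $\pm(1,1)$ or $\pm(1,-1)$ to the pair (writhe, rotation number) of its string. By Steps 1 and 2 the total on each string is zero. So the curls fall into opposite pairs, which cancel by the Whitney trick.\done

\head{Remark.} No finite family of group models is enough. Each $R$ has finite order, so such a family fails to distinguish some nontrivial two-strand braid from the identity.

\section{Virtual Knots}

Draw each virtual knot $K$ with writhe zero on a closed surface $\Sigma$ of least possible genus. Let $T\subset\partial E$ be the torus around $K$, with meridian $m$ and push-off $l$. From now on $P$ is formed using all factorized groups.

\subsection{The Exterior}

\head{Lemma 7.} {\em If $\Sigma$ has positive genus, then $E$ is irreducible with incompressible boundary. One piece $E_0$ of its torus decomposition contains both $S_0$ and $S_1$. This piece is hyperbolic of finite volume, with its boundary tori as cusps and its other boundary components totally geodesic.}

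\head{Proof.} We use standard facts about $\Sigma\times[0,1]$ \cite[Section 3]{Wal}. It is irreducible. An incompressible surface missing one end is parallel into the other. An incompressible annulus joining the two ends is isotopic to a vertical one.

No incompressible annulus joining $S_0$ to $S_1$ misses $K$, since otherwise we could lower the genus. It follows that $K$ lies neither in a ball nor in a solid torus that can be isotoped into a neighborhood of an essential simple curve of $S_0$ or $S_1$. Hence $E$ is irreducible. Also $T$ is incompressible, since $E$ is not a solid torus, and $S_0$, $S_1$ are incompressible because they are retracts.

Since $E$ embeds in $S^3$, all tori in it separate. A torus separating $S_0$ from $S_1$ projects to $\Sigma$ with degree one. It is then a level torus up to isotopy, and so is boundary parallel on the side without $K$. Thus $S_0$ and $S_1$ lie in one piece $E_0$. This piece is not Seifert fibered, since it would then contain an annulus of fibers joining $S_0$ to $S_1$. So it is atoroidal and has no essential annulus with both ends on tori \cite[Chapter 1]{Hat}. By symmetry between $S_0$ and $S_1$, two kinds of essential annulus remain to be excluded.

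An incompressible annulus with both ends on $S_0$ is parallel into $S_0$ across a solid torus in $\Sigma\times[0,1]$. This solid torus cannot contain $K$. It therefore lies in $E_0$, and the annulus is inessential.

Suppose an annulus joins an essential curve $\gamma\subset S_0$ to a torus of $\partial E_0$ other than $S_0,S_1$. That torus is compressible in $\Sigma\times[0,1]$ and does not lie in a ball, so it bounds a solid torus $W$. It is incompressible in $E$, so $K\subset W$. Since $\gamma$ is not a proper power in $\pi_1\Sigma$, the annulus meets $W$ in a longitude. Then $W$ can be pushed along the annulus into a neighborhood of $\gamma$, a contradiction.

Thurston's hyperbolization theorem now applies to $E_0$.\done

\subsection{Constructing Factorizations}

We quote one more result. It follows from Einstein's relative version \cite[Theorem 2]{Ein} of Wise's malnormal special quotient theorem and the Dehn filling theorem \cite{Os}; see also \cite{She}.

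\begin{enumerate}
\item[(R4)] Let $\Gamma$ be virtually compact special and hyperbolic relative to $\Gamma_1,\dots,\Gamma_n$. There are finite index subgroups $\dot\Gamma_i\le\Gamma_i$ with the following property. For any finite index normal subgroups $\Delta_i$ of $\Gamma_i$ with $\Delta_i\le\dot\Gamma_i$, some finite index normal subgroup of $\Gamma$ meets each $\Gamma_i$ exactly in $\Delta_i$.
\end{enumerate}

By Lemma 7, $\pi_1E_0$ is hyperbolic relative to the groups of all its boundary components. In genus one it is virtually compact special by \cite{Wise}. In higher genus it is a fully relatively quasiconvex subgroup of the group of its finite volume double, so the same holds by \cite{Wise,SW}. Thus (R4) applies to it.

\head{Lemma 8.} {\em Let $\Delta_0\le\alpha$ have finite index. There is a finite $\pi$-set $Y$ in which $\beta$ fixes a point and all points have the same stabilizer $\Delta\le\Delta_0$ in $\alpha$. The same holds with $\alpha$ and $\beta$ exchanged.}

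\head{Proof.} In genus zero take a point. Otherwise $E$ is obtained from $E_0$ by attaching manifolds $E_j$ with toral boundary, each along a single torus $T_j$. The group $\pi_1E_j$ induces the full profinite topology on $\pi_1T_j$ \cite{Ham}. So we can fix a finite quotient of $\pi_1E_j$ whose kernel meets $\pi_1T_j$ in a subgroup $\Delta_j$ allowed by (R4). Fix also an allowed subgroup $\Delta_\beta$ of $\beta$, and one of $\pi_1T$ if $T\subset E_0$.

For each allowed $\Delta_\alpha\le\alpha$, (R4) gives a finite quotient of $\pi_1E_0$ that matches the fixed quotients on the tori $T_j$. So $\pi$ maps to the fundamental group of a finite tree of finite groups. That group is virtually free, and hence has a finite quotient in which the vertex groups embed. We obtain a finite index normal subgroup $\Lambda$ of $\pi$ with $\Lambda\cap\alpha=\Delta_\alpha$ and $\Lambda\cap\beta=\Delta_\beta$.

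The finite index normal subgroups $\Lambda$ with $\Lambda\cap\beta=\Delta_\beta$ form a family closed under intersection. In the limit of the quotients $\pi/\Lambda$, the closure of $\alpha$ is the whole profinite surface group $\wh\alpha$, which is torsion free. The image of $\beta$ is the finite group $\beta/\Delta_\beta$. So none of its finitely many nontrivial elements is conjugate into $\wh\alpha$. By compactness, the same holds for the images in some $\pi/\Lambda$, and we may take $\Lambda\cap\alpha\le\Delta_0$.

Put $Y=\pi/\Lambda\beta$. An element of $\alpha$ that fixes a point of $Y$ is conjugate into $\beta$ modulo $\Lambda$, so it lies in $\Delta=\Lambda\cap\alpha$. Conversely, $\Delta$ acts trivially.\done

A permutation group containing a regular subgroup is factorized by that subgroup and a point stabilizer. With Lemma 8, this gives a lifting property for $P$.

\head{Lemma 9.} {\em Let $\phi:\pi\to G=AB$ be admissible, let $q:\widetilde G\to G$ be a surjection of finite groups, and let $\psi:\pi\to\widetilde G$ satisfy $q\psi=\phi$. Let $\widetilde A\le\widetilde G$ contain $\psi(\alpha)$ and satisfy $q(\widetilde A)=A$. Then $\psi$ extends to a homomorphism $P\to\widetilde G$ that lifts the morphism $P\to G$ and takes $P_A$ into $\widetilde A$. The same holds with the two factors exchanged.}

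\head{Proof.} Take $Y$ from Lemma 8 with $\Delta\le\ker\psi$, and replace it by $|\widetilde A|$ disjoint copies. Let $y_0\in Y$ be fixed by $\beta$. The group $\pi$ acts on $\Omega=(G/B)\times Y$, and $Q=\alpha/\Delta$ acts freely. Choose $k$ so that
$$A_1=\widetilde A\times Q\times\Z/k$$
has order $|\Omega|$. Embed $Q$ in $A_1$ by $a\Delta\mapsto(\psi(a),a\Delta,0)$, and map $A_1$ to $G/B$ by $(x,y,z)\mapsto q(x)B$.

Now $A_1$ and $\Omega$ are free $Q$-sets over $G/B$, with all fibers of size $|Y|$. Over a representative of each $Q$-orbit in $G/B$, the two fibers are free sets of equal size for its stabilizer. So $A_1$ and $\Omega$ are isomorphic as $Q$-sets over $G/B$. Transporting left multiplication gives a regular action of $A_1$ on $\Omega$ that extends the action of $Q$.

Let $G_1\le{\rm Sym}(\Omega)\times\widetilde G$ consist of the pairs $(\sigma,x)$ for which $\sigma$ covers the action of $q(x)$ on $G/B$. Embed $A_1$ in $G_1$ by its action and its first coordinate, and let $B_1$ be the stabilizer of $(B,y_0)$. Since $A_1$ is regular, $G_1=A_1B_1$ is a factorized group. The action of $\pi$ on $\Omega$, paired with $\psi$, is an admissible map to $G_1$. It extends to a morphism $P\to G_1$.

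Compose this with the projection $G_1\to\widetilde G$. The result extends $\psi$ and takes $P_A$ into $\widetilde A$. The further map $G_1\to G$ takes $A_1$ into $A$ and $B_1$ into $B$. So the composite $P\to G$ is the unique morphism extending $\phi$.\done

Take $G=1$ and $\widetilde A=\psi(\alpha)$. Then every map $\psi$ from $\pi$ to a finite group extends to $P$, with $P_A$ going into $\psi(\alpha)$. In particular $\wh\pi$ embeds in $P$.

\subsection{Recovering the Group of the Exterior}

\head{Proposition 10.} {\em Identify $P'$ with $P$ by an isomorphism respecting the factors. Suppose that conjugation by some element of $P$ takes the closure of $\langle m',l'\rangle$ to the closure of $\langle m,l\rangle$. Then it takes $\wh{\pi'}$ onto $\wh\pi$, and takes $\wh{\alpha'}$, $\wh{\beta'}$ to subgroups conjugate in $\wh\pi$ to $\wh\alpha$, $\wh\beta$ respectively.}

\head{Proof.} Replace the embedding of $\wh{\pi'}$ by its conjugate, so that $m',l'\in\wh\pi$. Let $U_0$ be an open normal subgroup of $P$, let $W=\F[P/\wh\pi U_0]$, and let $w_0\in W$ be the trivial coset. The derivation
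$$d:P\to W,\qquad d(x)=xw_0-w_0,$$
vanishes exactly on $\wh\pi U_0$. We show that it vanishes on $\pi'$.

{\em Step 1: lifting $d$.} Let $U\le U_0$ be open and normal in $P$. The module $W_U=\F[P/U]$ maps onto $W$. Choose $G=P_k$ so that $P\to P/U$ factors through $G$, let $\phi:\pi\to G$ be the natural map, and put
$$\widetilde G=\{(y,g)\in W_U\rtimes G:\ y\mbox{ maps to }d(g)\}.$$
Apply Lemma 9 with $\psi=(0,\phi)$ and with $\widetilde A$ the preimage of $A$. This gives a derivation $d_U:P\to W_U$ that lifts $d$ and vanishes on $\wh\pi$. In particular it vanishes on $m'$ and $l'$.

{\em Step 2: duality.} Put $S'=S_0'\cup S_1'$. In genus zero, cap off these spheres and take $S'$ empty. In all cases $E'$ is aspherical. For any module $W$, the derivations $\pi'\to W$ that vanish on $m'$ and $l'$ form the group
$$H^1(E',T';W)\cong H_2(E',S';W),$$
and this duality is natural in $W$. By Step 1, the class of $d|_{\pi'}$ comes from $H_2(E',S';W_U)$ for every $U$.

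Let $\Lambda$ and $\Lambda_0$ be the preimages in $\pi'$ of $U$ and $U_0$. As a $\pi'$-module, $W_U$ is a sum of copies of $\F[\pi'/\Lambda]$. On each copy the map to $W$ factors through the projection to $\F[\pi'/\Lambda_0]$. Since $\wh{\pi'}$ embeds in $P$, we can make $\Lambda$ lie in any given finite index subgroup. It is therefore enough to show that the map of finite covers
\begin{equation}\label{die}
H_2(E'_\Lambda,S'_\Lambda;\F)\longrightarrow H_2(E'_{\Lambda_0},S'_{\Lambda_0};\F)
\end{equation}
is zero for small $\Lambda$.

Groups of compact $3$-manifolds are good in the sense of Serre; see \cite{AFW}. (The case of higher genus boundary follows by retraction from the double.) So each class in $H^2(\Lambda_0;\F)$ dies on a subgroup of finite index. Dually, there is a finite index $\Lambda_1\le\Lambda_0$ for which $H_2(E'_{\Lambda_1};\F)\to H_2(E'_{\Lambda_0};\F)$ is zero.

The retracts $\alpha'$ and $\beta'$ inherit their full profinite topologies from $\pi'$. So for small $\Lambda\le\Lambda_1$ the map $H_1(S'_\Lambda;\F)\to H_1(S'_{\Lambda_1};\F)$ is zero. A class on the left of (\ref{die}) then has zero boundary at level $\Lambda_1$. There it comes from an absolute class, which dies at level $\Lambda_0$.

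Thus $d$ vanishes on $\pi'$. As $U_0$ was arbitrary, $\wh{\pi'}\subset\wh\pi$. Equality follows by symmetry.

{\em Step 3: the two surfaces.} Let $\psi$ be a finite quotient map of $\wh\pi$. Extend it to $P$ so that $P_A$ goes into $\psi(\alpha)$. Since $\alpha'$ lies in a conjugate of $P_A$, the group $\psi(\alpha')$ is conjugate into $\psi(\alpha)$. By symmetry these finite groups are conjugate. By compactness $\wh{\alpha'}$ and $\wh\alpha$ are conjugate in $\wh\pi$. The same argument applies to $\beta$.\done

\subsection{Completeness}

\head{Proof of Theorem 1(b).} Invariance was shown in Section 2. Suppose that $K$ and $K'$ have the same values. Lemma 4 and Proposition 10 give an isomorphism $\Phi:\wh\pi\to\wh{\pi'}$ that matches $(m,l)$, $\wh\alpha$ and $\wh\beta$ with their counterparts, each up to conjugacy. In particular $\Sigma$ and $\Sigma'$ have the same genus. In genus zero we are done by Proposition 6.

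In positive genus we seek an orientation preserving homeomorphism $E\to E'$ taking $S_i$ to $S_i'$ and $(m,l)$ to $(m',l')$. In genus one, $S_0$ and $S_1$ lie in a hyperbolic piece by Lemma 7, so Proposition 5(b) gives it directly.

In higher genus we pass to doubles, as in \cite[Section 5]{Wil}. Let $N$ be the double of $E$ along $S_0\cup S_1$, and let $\iota$ be its reflection. The JSJ pieces of $N$ are the hyperbolic double $X$ of $E_0$ and two copies of each other piece of $E$. So $N$ satisfies the assumptions of Section 4. With a base point on $S_0$,
$$\pi_1N=\langle\,\pi,\ \overline\pi,\ t\ \mid\ a=\overline a\ \ (a\in\alpha),\quad t^{-1}bt=\overline b\ \ (b\in\beta)\,\rangle ,$$
where $\overline\pi$ is a second copy of $\pi$. The reflection exchanges the two copies and inverts $t$.

Conjugate $\Phi$ so that $\Phi(\wh\alpha)=\wh{\alpha'}$, and write $\Phi(\wh\beta)=g^{-1}\wh{\beta'}g$. The assignments
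$$x\mapsto\Phi(x),\qquad \overline x\mapsto\overline{\Phi(x)},\qquad t\mapsto g^{-1}t'\,\overline g$$
respect the relations. They define a map $\Psi:\hp N\to\hp N'$ that commutes with the reflections. The same construction applied to $\Phi^{-1}$ gives its inverse. On both boundary tori $\Psi$ matches meridians and push-offs, so Proposition 5(b) gives a homeomorphism $f:N\to N'$.

The nonabelian group $\wh\alpha$ fixes only one vertex of the profinite JSJ tree, because the edge stabilizers are abelian. So $\Psi$ takes $\hp X$ onto $\hp X'$, and $f|_X$ is the isometry inducing this restriction. The isometry $\iota'f\iota|_X$ induces it too. By uniqueness in (R1), the two are equal. Hence $f$ takes the fixed set $S_0\cup S_1$ to $S_0'\cup S_1'$. Since $f(T)=T'$, it takes $E$ to $E'$.

Suppose that $f(S_0)=S_1'$. Then $\wh{\alpha'}$ and $\wh{\beta'}$ are conjugate in $\hp N'$, and folding the double shows that they are conjugate in $\wh{\pi'}$. So $\alpha'$ has a fixed point in every finite $\pi'$-set in which $\beta'$ has one. This contradicts Lemma 8. Thus $f(S_i)=S_i'$.

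In every positive genus, our homeomorphism extends over the tube around $K$. The result is an orientation preserving homeomorphism $\Sigma\times[0,1]\to\Sigma'\times[0,1]$ that respects the two ends and carries the oriented knot $K$ to $K'$. Such a homeomorphism is isotopic to a product \cite[Section 3]{Wal}. So the virtual knots are equivalent.\done

\head{Proof of Theorem 1(c).} Consider pairs consisting of a model and a choice of matrix entry; for virtual knots there is only one entry. Each tangle or virtual knot defines a function on these pairs. It is multiplicative under products of models, and it equals $1$ on the trivial model. By (a) and (b), distinct classes define distinct functions. By Dedekind's lemma these are linearly independent.\done

\section{Biquandles}

A biquandle is a set-theoretic solution of the braid relation whose colorings extend uniquely across all oriented Reidemeister moves \cite{FJK}. The fundamental biquandle of a diagram is generated by its edges, subject to the crossing relations, and colorings are homomorphisms from it.

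Some group models are biquandles. Let $J$ be an abelian subgroup of a factorized group $G$, and let $x\in J$. Let $V$ have as basis the cosets $Ju$, with $Ju$ in degree $u^{-1}xu$. Then $R$ permutes pairs of basis vectors. The sideways crossing matrices occur in mutually inverse pairs and have entries $0$ and $1$, so they too are permutations. A curl acts on each basis vector by its degree or the inverse of its degree, and this action is trivial. So the cosets form a finite biquandle, and $Z$ counts its colorings. The character is
\begin{equation}\label{perm}
\chi_V(g,h)=\frac1{|J|}\,\#\{u\in G:\ ugu^{-1}=x,\ u\langle g,h\rangle u^{-1}\le J\}.
\end{equation}

\head{Proof of Theorem 2.} Passing from $K$ to $K^\dagger$ replaces each crossing relation $R(x,y)=(z,w)$ by $R^{-1}(z,w)=(x,y)$. So (iii) implies (ii). Clearly (ii) implies (i).

Assume (i). By induction on $|J|$, the characters (\ref{perm}) span the functions of a commuting pair $(g,h)$ that depend only on the conjugacy class of $(g,\langle g,h\rangle)$. Use only markings of this kind in the proof of Lemma 4; they restrict to markings of the same kind on subgroups. We obtain an isomorphism $P'\to P$ respecting the factors which, up to one conjugation, matches the meridians and the closed groups of $T'$ and $T$.

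Proposition 10 then gives an isomorphism $\Phi:\wh\pi\to\wh{\pi'}$ that matches $\wh\alpha$ and $\wh\beta$ with their counterparts up to conjugacy, and satisfies
$$\Phi(m)=m',\qquad\Phi(l)=l'^{\,\delta}m'^{\,\epsilon}$$
for some $\delta,\epsilon\in\wh\Z$. The quotient of $H_1E$ by $H_1S_0$ is infinite cyclic on $m$, and $l$ maps to the writhe, which is zero. So $\epsilon=0$. The same holds for $\Phi^{-1}$, so $\Phi$ matches the closures of $\langle l\rangle$ and $\langle l'\rangle$.

In genus zero, \cite[Theorem D]{BS} says that such an isomorphism forces $K'$ to be $K$ or $K^\dagger$. In positive genus, apply Proposition 5(a) to $\Phi$ in genus one, and to its double $\Psi$ in higher genus. There is a hyperbolic piece by Lemma 7, so $\delta=\pm1$. Replacing $K'$ by $K'^\dagger$ reverses the orientations of $\Sigma'$ and $K'$. This keeps $\alpha'$, $\beta'$, $m'$ and inverts $l'$. So we may assume that $\delta=1$, and the proof of Theorem 1(b) gives the equivalence.\done

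\end{document}
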